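\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Highest weight categorifications of Kac-Moody algebras: classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\OCat}{\mathcal{O}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\NH}{\operatorname{NH}}
\newcommand{\cont}{\operatorname{cont}}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\begin{document}
\begin{abstract}
We classify the combinatorics of categorical actions of simply laced Kac-Moody algebras on highest weight categories,
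assuming only that the functors preserve standard filtrations. If the diagram has no triangles, a nontrivial action
exists precisely in finite and affine types other than $E_8,\tilde{E}_8$. For an arbitrary diagram, a standard object
killed by the raising functors belongs to the monomial basis of a tensor product of minuscule modules or of a higher
level Fock space for $\hat{\sl}_e$. In these cases we also determine the crystal on the set of simple objects.
\end{abstract}
\maketitle

\section{Introduction}
Many categorical actions of Kac-Moody algebras, \cite{CR},\cite{KL},\cite{R}, live on highest weight categories.
This is the case for the rational and polynomial representations of $\GL_n$, for parabolic categories $\OCat$ in type $A$, and
for the categories $\OCat$ of cyclotomic rational Cherednik algebras, \cite{Shan}. These examples look very much alike.
The standard objects are labelled by weights or by multipartitions, and the functors add or remove a box.

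In \cite{L1} Losev asked how a categorical action and a highest weight structure should be related, and what such a
relation implies. For $\sl_2$ he proposed a list of axioms and derived from it a signature rule for the crystal.
One of the axioms is homological: the functors preserve standard filtrations. The others prescribe the combinatorics of the labels.
The structure and uniqueness theorems that followed, \cite{L2},\cite{LW},\cite{BLW}, also take the combinatorics as given.
They do not tell us which algebras, modules and labels can occur. Every integrable highest weight module over a
symmetrizable Kac-Moody algebra has a categorification, \cite{KK},\cite{W}, so one might expect analogs of the
Cherednik category $\OCat$ in affine types $D,E$, or for wild quivers.

Our goal is to show that the homological axiom alone forces the familiar picture.
Let $\g$ be the Kac-Moody algebra of a connected simply laced diagram $\Gamma$. If $\Gamma$ has no triangles, we prove that $\g$ acts
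nontrivially on some highest weight category if and only if $\Gamma$ is a Dynkin or an extended Dynkin diagram different
from $E_8$ and $\tilde{E}_8$. No boundedness of weights is assumed here. Moreover, the standard objects are described,
up to a covering, by products of minuscule Weyl group orbits, and in affine types $D,E$ the level is always zero.

Now let $\Gamma$ be arbitrary, and take a standard object killed by all raising functors but not by all lowering ones.
We show that the standard objects connected to it form the monomial basis of a tensor product of minuscule modules over a finite
dimensional $\g$, or of a higher level Fock space over $\g=\hat{\sl}_e$. So multipartitions, which are absent from
our assumptions, appear in the conclusion. The crystal on the corresponding simple objects is a tensor product of minuscule crystals in the first
case. In the second it is a tensor product of crystals of the kind found by Uglov, \cite{U}, which are the crystals of
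Cherednik categories $\OCat$ by \cite{L1}. All of this holds over any field.

The combinatorial part of the argument owes a lot to the theory of minuscule heaps, \cite{Ste},\cite{G}, and of $d$-complete
posets, \cite{P}, from which we borrow double-tailed diamonds. The closest earlier classification is due to Strayer, \cite{Str}.
It concerns representations built from the ideals of a given colored poset in which the elements of each color form a chain.
We are given no poset, and the one we construct violates the chain condition in every example of higher level and in the Fock space of level one.
Our problem is also reminiscent of that for differential posets, \cite{Sta}, where the commutation relations fail to characterize
the Young lattice. We use median graphs to recover the poset, and the action of quiver Hecke algebras on multiplicity spaces to control the ordering.

Let us say what we do not prove. We classify labels, Grothendieck groups and crystals, not the categories themselves.
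Multiple edges, and so $\hat{\sl}_2$, are not considered. When $\Gamma$ contains a triangle, we need a standard object
killed by the raising functors, and we do not know whether this assumption can be removed.

The paper is organized as follows. Section \ref{S_cat} collects known facts on categorical actions. In Section \ref{S_hw}
we give our definition of a highest weight categorification and study one simple root at a time. Section \ref{S_basis} contains
the main result, Theorem \ref{Thm:main}, and its proof. In Section \ref{S_crystal} we compute the crystal, Theorem \ref{Thm:crystal},
and give an application to cyclotomic quiver Hecke algebras.

\section{Kac-Moody categorifications}\label{S_cat}
\subsection{Definition}
Let $\Gamma$ be a finite connected graph without loops or multiple edges. Its vertices will be called {\it colors}, and $I$ is
the set of colors. Let $\g=\g(\Gamma)$ be the corresponding Kac-Moody algebra, with linearly independent simple roots $\alpha_i,i\in I$.

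Fix a field $\K$. By a $\g$-{\it categorification} we mean an integrable 2-representation of $\g$, \cite{R}, with nilpotent dots,
on a $\K$-linear abelian category $\Cat=\bigoplus_\nu\Cat_\nu$ whose objects have finite length. We will use the following parts of this structure.
\begin{itemize}
\item[(K1)] There are biadjoint exact functors $E_i:\Cat_\nu\to\Cat_{\nu+\alpha_i}$ and $F_i:\Cat_{\nu+\alpha_i}\to \Cat_\nu$.
The induced operators $e_i,f_i$ make $[\Cat]:=\Q\otimes_\Z K(\Cat)$ an integrable $\g$-module with weight spaces $[\Cat_\nu]$.
\item[(K2)] $E_jF_i\cong F_iE_j$ for $i\neq j$.
\item[(K3)] For a word ${\bf i}=(i_1,\ldots,i_r)$ put $F_{\bf i}:=F_{i_r}\cdots F_{i_1}$. The quiver Hecke algebra acts on these functors.
The dot $x_s$ is a nilpotent endomorphism of the factor $F_{i_s}$, and the crossing $\psi_s$ interchanges the factors number $s$ and $s+1$.
\end{itemize}
The relations we need in (K3) are these. If $i_s\neq i_{s+1}$, then $\psi_s$ intertwines the dots according to the transposition $(s,s+1)$.
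If $i_s,i_{s+1}$ are adjacent, then $\psi_s^2$ is a linear combination of $x_s,x_{s+1}$. On a word starting with $(i,j,i)$, where $i,j$ are adjacent,
$\psi_1\psi_2\psi_1-\psi_2\psi_1\psi_2$ is a nonzero scalar. Finally, on $F_i^r$ the dots and crossings give an action of the nil Hecke algebra $\NH_r$.

\subsection{Properties}
The algebra $\NH_r$ is the matrix algebra of size $r!$ over the symmetric polynomials in the dots. Hence $E_i^2$ is a sum of two
isomorphic exact functors. Another consequence is:
\begin{itemize}
\item[(N)] A module of dimension $r_1!\cdots r_k!$ over $\NH_{r_1}\otimes\ldots\otimes\NH_{r_k}$ with nilpotent dots is, as a module over
the dots, the tensor product of the coinvariant algebras of $S_{r_1},\ldots,S_{r_k}$.
\end{itemize}
For a simple object $L$, let $\varepsilon_i(L)$ and $\varphi_i(L)$ be the largest $k$ with $E_i^kL\neq0$ and $F_i^kL\neq 0$, respectively.

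\begin{Prop}[\cite{CR}, Proposition 5.20]\label{Prop:CR}
Let $L\in\Cat_\nu$ be simple, $\varepsilon:=\varepsilon_i(L),\varphi:=\varphi_i(L)$. Then $\varphi-\varepsilon=\langle\nu,\alpha_i^\vee\rangle$, and the following holds.
\begin{enumerate}
\item If $\varphi>0$, then $F_iL$ has a simple head $\tilde{f}_iL$, and $\varepsilon_i(\tilde{f}_iL)=\varepsilon+1$. The map $\tilde{e}_i$, defined in the same way
using $E_i$, is the partial inverse of $\tilde{f}_i$.
\item $E_i^\varepsilon L$ is a direct sum of copies of $\tilde{e}_i^\varepsilon L$.
\item The minimal polynomial of the dot on $F_iL$ has degree $\varphi$.
\end{enumerate}
\end{Prop}

\section{Highest weight categorifications}\label{S_hw}
\subsection{Definition}
We use highest weight categories in the sense of \cite[3.1]{L1}, with standard, costandard and simple objects
$\Delta(\lambda),\nabla(\lambda),L(\lambda)$, $\lambda\in\Lambda$. In particular, $\Delta(\lambda)$ has only scalar endomorphisms, and we
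assume the BGG reciprocity in the form $[\Delta(\lambda)]=[\nabla(\lambda)]$. The latter is automatic if there is a duality fixing the simple objects.
In order to include the rational representations of $\GL_n$, we allow $\Lambda$ to be infinite. Then every $\lambda$ is required to lie in
a finite ideal, and the axioms are imposed on the Serre subcategories attached to finite ideals.

A {\it highest weight $\g$-categorification} is a $\g$-categorification on a highest weight category such that all $E_i,F_i$
preserve the standardly filtered objects. So of the five axioms in \cite[4.1]{L1} we keep only (HWC0). From now on
$\Cat$ is such a categorification. We refine the order on $\Lambda$ to a linear one, again denoted by $<$. We write $\wt\lambda$ for the weight of $\Delta(\lambda)$.

\subsection{Spaces of paths}
For an object $M$, let $M^{>\mu}$ be the smallest subobject such that all composition factors of $M/M^{>\mu}$ have labels $\leqslant\mu$.
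It is functorial in $M$, and an epimorphism $M\to M'$ maps $M^{>\mu}$ onto $M'^{>\mu}$. If $M$ is standardly filtered, these subobjects form
a filtration with factors $\Delta(\mu)\otimes\Hom(M,\nabla(\mu))^*$. We call it {\it canonical}.

Let each of $G_1,\ldots,G_r$ be one of the functors $E_i,F_i$, and put
$$N:=\Hom(G_r\cdots G_1\Delta(\lambda),\nabla(\nu)).$$
A {\it path} is a sequence $\lambda=\mu_0,\mu_1,\ldots,\mu_r=\nu$ such that $\Delta(\mu_s)$ occurs in $G_s\Delta(\mu_{s-1})$ for all $s$.
Paths are counted with multiplicities. For $0<s<r$ put $M_s:=G_s\cdots G_1\Delta(\lambda)$ and let $N^s_{\leqslant\mu}\subset N$ consist of
the maps that vanish on $G_r\cdots G_{s+1}(M_s^{>\mu})$. This is an increasing filtration, to be called the $s$-{\it th filtration}.

\begin{Lem}\label{Lem:paths}
\begin{enumerate}
\item The dimension of $N$ is the number of paths.
\item The factor of the $s$-th filtration at $\mu$ is $\Hom(M_s,\nabla(\mu))\otimes\Hom(G_r\cdots G_{s+1}\Delta(\mu),\nabla(\nu))$.
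The filtration and this identification are compatible with natural transformations of the first $s$ functors and of the last $r-s$ functors.
\item For $s<t$, the dimension of $N^s_{\leqslant\mu}\cap N^t_{\leqslant\mu'}$ is the number of paths with $\mu_s\leqslant\mu$ and $\mu_t\leqslant\mu'$.
\end{enumerate}
\end{Lem}
\begin{proof}
The functor $\Hom(\bullet,\nabla(\nu))$ is exact on standardly filtered objects, which gives (1) and (2). For (3), put
$Y:=G_t\cdots G_{s+1}(M_s/M_s^{>\mu})$. The image of $M_t^{>\mu'}$ in $Y$ is $Y^{>\mu'}$. So the intersection is
$\Hom(G_r\cdots G_{t+1}(Y/Y^{>\mu'}),\nabla(\nu))$.
\end{proof}

\subsection{The case of $\sl_2$}
In this subsection we fix $i$ and drop it from the notation. Let $m(\lambda,\mu)$ be the multiplicity of $\Delta(\mu)$ in $F\Delta(\lambda)$.
If it is nonzero, we say that $\mu$ is a {\it child} of $\lambda$ and $\lambda$ is a {\it parent} of $\mu$. By adjunction, $E$ preserves the costandardly
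filtered objects and $m(\lambda,\mu)$ is the multiplicity of $\nabla(\lambda)$ in $E\nabla(\mu)$. Identify $\lambda$ with
$[\Delta(\lambda)]=[\nabla(\lambda)]$ and declare this basis orthonormal. Then $e$ and $f$ are mutually transposed matrices with non-negative integer entries.

\begin{Prop}\label{Prop:cubes}
The set $\Lambda$ is a disjoint union of {\rm cubes}. Each cube is identified with the set of all subsets of a finite set, in such a way that
$fS=\sum_{a\notin S}S\cup\{a\}$ and $eS=\sum_{a\in S}S\setminus\{a\}$.
\end{Prop}
\begin{proof}
The dot preserves the canonical filtration of $F\Delta(\lambda)$ and acts on the factor $\Delta(\mu)^{\oplus m(\lambda,\mu)}$ by a nilpotent matrix.
Since $FL(\lambda)$ is a quotient of $F\Delta(\lambda)$, Proposition \ref{Prop:CR} gives
\begin{equation}\label{eq:ineq}
\sum_\mu m(\lambda,\mu)\geqslant\varphi(L(\lambda))\geqslant\langle\wt\lambda,\alpha^\vee\rangle.
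\end{equation}
As $e$ is locally nilpotent, every label descends from some $\tau$ with no parents. Put $n:=\langle\wt\tau,\alpha^\vee\rangle$, and let $\Lambda_k$ be the support
of $f^k\tau$. For $\lambda\in\Lambda_k$ we have $ef\lambda=fe\lambda+(n-2k)\lambda$. By induction and positivity, all parents of elements of $\Lambda_{k+1}$ lie in $\Lambda_k$.

Suppose that $\Lambda_0,\ldots,\Lambda_k$ are identified with the subsets of $\{1,\ldots,n\}$ of size $\leqslant k$, compatibly with $e$. Call two $k$-sets
{\it close} if they share exactly $k-1$ elements. The relation above shows that for $S,S'\in\Lambda_k$ the product $(fS,fS')$ is $n-k$ if $S=S'$, is $1$ if $S,S'$ are close,
and is $0$ otherwise. Let us describe $\Lambda_{k+1}$.

If $k=0$, then $\sum_\mu m(\tau,\mu)^2=n$. By (\ref{eq:ineq}) there are $n$ children, each of multiplicity $1$.

If $k=1$, then $\sum_\mu m(S,\mu)^2=n-1$ and $\sum_\mu m(S,\mu)\geqslant n-2$. Since $m^2-m$ is even, $S$ has $n-1$ children, each of multiplicity $1$.
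The vector $e^2\mu$ is divisible by $2$, so every child $\mu$ of $S$ has another parent. Each of the other $n-1$ singletons shares exactly one child with $S$.
So $\Lambda_2$ is the set of pairs.

Let $k\geqslant2$, and let $\mu\in\Lambda_{k+1}$ have at least two parents. Then the parents are pairwise close and have multiplicity $1$. Let $S$ be one of them.
Since $e^2\mu$ is divisible by $2$, each of the $k$ subsets of $S$ of size $k-1$ lies in another parent. Pairwise close $k$-sets either contain a common
$(k-1)$-set or lie in a common $(k+1)$-set. The first option is now excluded, so the parents of $\mu$ are all the $k$-subsets of a $(k+1)$-set.
Two close sets have exactly one common child, so every $(k+1)$-set arises exactly once. This accounts for $n-k$ children of each $S$, and there is no room for more.
\end{proof}

\begin{Lem}\label{Lem:order}
The underlying set of a cube has a linear order $\prec$ such that $S\cup\{a\}<S\cup\{b\}$ whenever $a\prec b$ and $a,b\notin S$.
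\end{Lem}
\begin{proof}
Write $Sa$ for $S\cup\{a\}$, etc. It is enough to show that $Sa<Sb<Sc$ implies $Sab<Sac<Sbc$, for then the comparison of two elements does not
change when a third one is added to $S$. By (N), the space $N=\Hom(F^3\Delta(S),\nabla(Sabc))$ is the coinvariant algebra of $S_3$. The first filtration has three
factors of dimension $2$, all killed by $x_1$. So it is $x_1^2N\subset x_1N\subset N$. Likewise, the second filtration is $x_3^2N\subset x_3N\subset N$.
In the coinvariant algebra $x_1^2=x_2x_3$, and hence $x_1^2N\subset x_3N$. By Lemma \ref{Lem:paths}, the two paths through $Sa$ avoid the largest of $Sab,Sac,Sbc$.
So the largest is $Sbc$. In the same way, $x_3^2=x_1x_2$ shows that the smallest is $Sab$.
\end{proof}

Read the underlying set of a cube in the increasing order, writing $-$ for the elements of $S$ and $+$ for the others. Cancel neighboring pairs $+-$ while possible.
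Let $\varepsilon(S)$ be the number of the remaining $-$'s, and let $\tilde{f}S$ be obtained by adding to $S$ the element that corresponds to the leftmost remaining $+$
(if there is none, $\tilde{f}S=0$). The next statement is the signature rule of \cite[Theorem 5.1]{L1}, where $E$ and $F$ are interchanged and the word is read
backwards. We include a proof because our assumptions are weaker.

\begin{Prop}\label{Prop:signature}
We have $\varepsilon(L(S))=\varepsilon(S)$ and $\tilde{f}L(S)=L(\tilde{f}S)$.
\end{Prop}
\begin{proof}
By Proposition \ref{Prop:CR}, the kernel of $e^{k+1}$ is spanned by the classes of the simples with $\varepsilon\leqslant k$. So their labels are precisely the
leading (largest) labels of the weight vectors in this kernel. These can be found in each cube separately. Given $S$, replace each canceled pair $+-$ in its word
with the $\sl_2$-invariant $(+-)-(-+)$. We get a vector killed by $e^{\varepsilon(S)+1}$ whose leading label is $S$, by Lemma \ref{Lem:order}.
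The number of $S$ with $\varepsilon(S)\leqslant k$ is the dimension of the kernel of $e^{k+1}$ on the span of the cube. Hence $\varepsilon(L(S))=\varepsilon(S)$.

It follows that $\tilde{f}L(S)=0$ exactly when $\tilde{f}S=0$. Otherwise $\tilde{f}L(S)$ is a quotient of $F\Delta(S)$, so it is $L(S\cup\{a\})$ for some $a$, and
$\varepsilon(S\cup\{a\})=\varepsilon(S)+1$. Let $\tilde{f}S=S\cup\{a_0\}$. The number $\varepsilon(S)$ is the maximal excess of $-$'s over $+$'s in an initial
segment of the word, and it is attained just before $a_0$. So $a\prec a_0$ would give $\varepsilon(S\cup\{a\})=\varepsilon(S)+2$. Therefore $a\succeq a_0$.
Both versions of $\tilde{f}$ are bijections from the subsets with given $(|S|,\varepsilon(S))=(s,r)$ to those with $(s+1,r+1)$. Number the underlying set
in the increasing order and add up the elements of all the images. The two totals agree, so $a=a_0$ for every $S$.
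\end{proof}

\section{Structure of the standard basis}\label{S_basis}
\subsection{Main result}
Make $\Lambda$ into an oriented graph: draw an arrow $\lambda\to\mu$ of color $i$ if $\Delta(\mu)$ occurs in $F_i\Delta(\lambda)$.
By Proposition \ref{Prop:cubes}, this graph determines the $\g$-module $[\Cat]$. Parents, children, ancestors and descendants are now taken with respect
to all colors, unless a set of colors is specified. A {\it source} is a vertex with no parents.

Let us describe the models for this graph. Let $\tilde\Gamma\to\Gamma$ be a covering of graphs. Each vertex of $\tilde\Gamma$ gets the color of its image.
For finitely supported functions $h,u$ from the vertices of $\tilde\Gamma$ to $\Z$, put
$$h_u(v):=h(v)-2u(v)+\sum_{w\text{ adjacent to }v}u(w).$$
We identify a vertex with its characteristic function. Let $\Po(h)$ be the smallest set containing $0$ and stable under all the maps $u\mapsto u+h_u(v)v$.
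This is the Weyl group orbit of a weight $h$ of $\g(\tilde\Gamma)$. We call $h$ {\it minuscule} if all $h_u,u\in\Po(h)$, take values in $\{0,\pm1\}$.
In this case we draw an arrow $u\to u+v$, of the color of $v$, whenever $h_u(v)=1$.

For a Dynkin diagram and $h\neq0$ we get the weights of a minuscule module. If $\tilde\Gamma$ is the line $\Z$ covering a cycle of length $e$, and $h$
is the characteristic function of $s\in\Z$, we get the Young lattice. Here $u(c)$ is the number of boxes of content $c$, where the box in row $a$ and column $b$ has content $s+b-a$.

\begin{Thm}\label{Thm:main}
Let $X$ be a connected component of $\Lambda$ with more than one vertex. Suppose that $\Gamma$ has no triangles or that $X$ has a source. Then the following holds.
\begin{enumerate}
\item $\Gamma$ is a Dynkin or an extended Dynkin diagram, different from $E_8$ and $\tilde{E}_8$.
\item There are connected coverings $\Gamma_1,\ldots,\Gamma_\ell$ of $\Gamma$, nonzero minuscule functions $h_r$ on $\Gamma_r$, and a covering of colored oriented graphs
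$\Po(h_1)\times\ldots\times\Po(h_\ell)\to X$.
\item Suppose that $X$ has a source, which is automatic if $\Gamma$ is a Dynkin diagram. Then this covering is an isomorphism, and there are two possibilities.
\begin{itemize}
\item[(a)] $\Gamma$ is a Dynkin diagram, and $X$ is the monomial basis of a tensor product of $\ell$ minuscule $\g$-modules.
\item[(b)] $\g=\hat{\sl}_e$, and $X$ is the basis of $\ell$-multipartitions in a level $\ell$ Fock space.
\end{itemize}
\end{enumerate}
\end{Thm}

\begin{Cor}\label{Cor:iff}
Suppose that $\Gamma$ has no triangles. A highest weight $\g$-categorification with a nontrivial action exists if and only if $\Gamma$ is as in (1) of Theorem \ref{Thm:main}.
If $\Gamma$ is of type $\tilde{D}_n,\tilde{E}_6$ or $\tilde{E}_7$, then all weights of such a categorification have level zero.
\end{Cor}

\subsection{Preliminary considerations}\label{SS_squares}
Comparing the matrix entries of $e_if_j$ and $f_je_i$, we get the following for $\mu\neq\mu'$ and any $i,j$:
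\begin{equation}\label{eq:comm}
\#\{\kappa\mid\kappa\xrightarrow{i}\mu,\ \kappa\xrightarrow{j}\mu'\}=\#\{\nu\mid\mu\xrightarrow{j}\nu,\ \mu'\xrightarrow{i}\nu\}.
\end{equation}

We say that a vertex is $J$-{\it bounded}, for $J\subset I$, if it has finitely many ancestors with respect to the colors in $J$. If the full subgraph $\Gamma_J$ is
a union of Dynkin diagrams, then every vertex is $J$-bounded. Indeed, $[\Cat]$ is a locally finite $\g(\Gamma_J)$-module, and the $e_i$ have non-negative entries.
This applies whenever $|J|\leqslant3$ and $J$ is not a triangle.

If $X$ has a source $\tau$, then all its vertices are $I$-bounded, because $X$ consists of $\tau$ and its descendants. To see this, let $\mu$ be $\tau$ or a descendant, and
let $\mu\to\nu\leftarrow\mu'$ with $\mu'\neq\mu$. By (\ref{eq:comm}), $\mu'$ is a child of a parent of $\mu$. Induction on the distance from $\tau$ shows that $\mu'$ is a descendant of $\tau$.

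A {\it square} is a pair of paths $\kappa\to\mu\to\nu$, $\kappa\to\mu'\to\nu$ with $\mu\neq\mu'$. A path of length two is {\it locked} if it lies in no square.

\begin{Lem}\label{Lem:squares}
\begin{enumerate}
\item Two distinct vertices have at most one common parent and at most one common child, and they have both or neither. Opposite sides of a square have the same color.
\item A path of length two lies in at most one square.
\item Let $\gamma$ be an arrow of color $i$. The number of arrows of color $j$ that form a locked path with $\gamma$, in either order, is $1$ if $i,j$ are adjacent, and is $0$ otherwise.
\end{enumerate}
\end{Lem}
\begin{proof}
Suppose that $\mu,\mu'$ have two common parents $\kappa,\kappa'$. Comparing weights, we see that the four arrows use a set $J$ of at most two colors.
Now $\kappa,\kappa'$ have two common children, so by (\ref{eq:comm}) they have two common parents, with colors in $J$. We can continue indefinitely, contrary to
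$J$-boundedness. The rest of (1) follows from (\ref{eq:comm}).

Suppose that a path with colors $(i,j)$ lies in two squares. The other halves of these squares have colors $(j,i)$ and form a square themselves.
So $i=j$, which is impossible in a cube. This proves (2).

In (3) the case $i=j$ is clear from Proposition \ref{Prop:cubes}. Let $j\neq i$ and $\gamma:\lambda\to\mu$. The squares give a bijection between the $j$-arrows leaving $\lambda$ and the
$j$-arrows leaving $\mu$ that are not locked with $\gamma$. Similarly, the $j$-arrows entering $\mu$ correspond to the $j$-arrows entering $\lambda$ that are not locked with $\gamma$.
At any vertex, the number of leaving $j$-arrows minus the number of entering ones is the pairing of the weight with $\alpha_j^\vee$.
So the number in question is $-\langle\alpha_i,\alpha_j^\vee\rangle$.
\end{proof}

A {\it triple} is a set of three vertices any two of which have a common parent. Its {\it colors} are those of the six arrows coming from these parents.
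The three differences of weights have the form $\alpha_i-\alpha_j$ and add up to zero, so there are at most three colors. A triple is {\it open} if no vertex is a
parent of all three members and no vertex is a child of all three.

\begin{Lem}\label{Lem:open}
Suppose that $X$ contains an open triple with the set of colors $J$, and that all vertices of $X$ are $J$-bounded. Then there is a vertex $\kappa\in X$ with children
$\kappa_1,\kappa_2,\kappa_3$, joined to it by arrows with colors in $J$, that has the following property. Let $\mu_{rs}=\mu_{sr}$ be the common child of $\kappa_r,\kappa_s$, and let
$\nu_r$ be the common child of $\mu_{rs},\mu_{rt}$, where $\{r,s,t\}=\{1,2,3\}$. Then the $\nu_r$ are distinct and all six paths $\kappa_r\to\mu_{rs}\to\nu_s$ are locked.
In particular, $J$ is a triangle.
\end{Lem}
\begin{proof}
We only use arrows with colors in $J$. The three pairwise common parents of an open triple are distinct. They form a triple with no common child, by Lemma \ref{Lem:squares}.
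This triple is either open or has a common parent. By boundedness, after several steps we arrive at an {\it apex}, that is, a vertex $\kappa$ with children
$\kappa_1,\kappa_2,\kappa_3$ such that $\{\mu_{12},\mu_{13},\mu_{23}\}$ is an open triple. Choose an apex $\kappa$ such that none of its ancestors is an apex. The $\nu_r$ are distinct by openness.

Suppose that $\kappa_1\to\mu_{12}\to\nu_2$ lies in a square, with the fourth vertex $\mu'$. By openness, $\mu'\neq\mu_{13},\mu_{23}$, and $\kappa_1$ is not a parent of $\mu_{23}$.
The vertices $\mu',\mu_{23}$ have the common child $\nu_2$, and so have a common parent $\kappa'\neq\kappa_1$. Also $\kappa'\neq\kappa_2$, since $\kappa_1$ is the only common
parent of $\mu',\mu_{12}$. So $\{\kappa_1,\kappa_2,\kappa'\}$ is a triple, with distinct pairwise common children $\mu_{12},\mu',\mu_{23}$. A common parent of this triple would be $\kappa$.
Then Lemma \ref{Lem:squares}(2), applied to $\kappa\to\kappa_2\to\mu_{23}$, would give $\kappa'=\kappa_3$ and hence $\mu'=\mu_{13}$. So the triple is open. Its pairwise common parents include $\kappa$,
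and the process above produces an apex among the ancestors of $\kappa$. This is a contradiction.

So the six paths are locked. If $i_r$ is the color of $\kappa\to\kappa_r$, then $\kappa_r\to\mu_{rs}\to\nu_s$ has colors $(i_s,i_t)$. By Lemma \ref{Lem:squares}(3), $i_1,i_2,i_3$ are pairwise adjacent.
\end{proof}

\subsection{The poset of boxes}
In this subsection we prove the following result.

\begin{Prop}\label{Prop:unfold}
Let $J\subset I$, and let $X$ be a connected component of the graph formed by the arrows with colors in $J$. Suppose that $X$ has no open triples. Then there are
a covering $\tilde\Gamma$ of $\Gamma_J$, a minuscule function $h$ on $\tilde\Gamma$ and a covering $\Po(h)\to X$, which is an isomorphism if $X$ has a source.
For every vertex $v$ of $\tilde\Gamma$ there is $u\in\Po(h)$ with $h_u(v)\neq0$.
\end{Prop}

We will use a known criterion, see \cite{C} and \cite[Theorem 1]{BCCGO}. Consider a simply connected square complex in which every 4-cycle bounds a square and any two squares
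meet in a face or not at all. Suppose that whenever three squares share a vertex and pairwise share an edge, they lie in the 2-skeleton of a 3-cube. Then the 1-skeleton is a median graph.

Call two edges of a median graph {\it parallel} if they are joined by a sequence of squares, passing from a side to the opposite one. We need three standard facts, see \cite{Sag},\cite{C}.
Each parallelism class is the set of edges between two complementary sets of vertices, called half-spaces. A vertex is determined by the half-spaces containing it.
Two edges at a vertex lie in different classes, and they span a square if and only if all four intersections of their half-spaces are nonempty.

\begin{proof}[Proof of Proposition \ref{Prop:unfold}]
The order on $\Lambda$ is not used in this proof, and $<$ will have another meaning.

{\it Step 1.} Glue a 2-cell into each square of $X$, and let $Y$ be the universal cover. We claim that the criterion applies to $Y$. The first two conditions follow from Lemma \ref{Lem:squares}.
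Consider three squares as in the last condition. If the three edges at the common vertex all leave it, then the three opposite vertices form a triple with no common parent.
It is not open, so it has a common child, which completes the 3-cube. The case of three entering edges is symmetric. If the edges are $\kappa\to\lambda$ and $\lambda\to\mu_1,\lambda\to\mu_2$, then the two
squares containing $\kappa$ provide three distinct arrows leaving $\kappa$, and the 3-cube spanned by these contains all three squares. The remaining case is symmetric.

{\it Step 2.} The parallelism classes of $Y$ will be called {\it boxes}. A box has a color, and all its arrows point into the same half-space. Identify a vertex $\lambda$ of $Y$ with the set
of boxes that point into the half-space containing $\lambda$. Then an arrow adds one box. Write $p\leqslant q$ if every vertex containing $q$ contains $p$. This is a partial order, and the vertices are ideals.
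A path adding first $p$ and then $q$ is locked if and only if $p<q$.

Two arrows with a common tail or a common head span a square. So any two vertices have a common descendant and a common ancestor (possibly one of the two).
Let $\lambda$ be a vertex and $p\notin\lambda$ be such that $\lambda\cup\{p\}$ is an ideal. Take a shortest oriented path from $\lambda$ whose last arrow adds $p$.
If there were a previous arrow, its box would not be smaller than $p$. We could then interchange the last two steps and shorten the path. So $\lambda\cup\{p\}$ is a vertex.
The same argument applies to removing a box. Therefore the vertices are exactly the ideals that differ from a fixed vertex $\lambda_0$ in finitely many boxes.

Let $B$ be a finite convex set of boxes, and let $B_-$ and $B_+$ be the ideal and the coideal that it generates. The sets $B_-\setminus\lambda_0$ and $B_+\cap\lambda_0$ are finite,
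since every box belongs to some vertex and is missing from another. So $\lambda:=(\lambda_0\cup B_-)\setminus B_+$ is a vertex. The boxes of $B$ can be added to $\lambda$ one by one, in any order compatible
with $<$. We say that $\lambda$ {\it realizes} $B$. Conversely, a set of boxes added along a path is convex. In particular, the covering relations $p\lessdot q$ are exactly the pairs added along locked paths.

{\it Step 3.} By Lemma \ref{Lem:squares}(3), if $p\lessdot q$, then the colors of $p,q$ are adjacent. Further, let $p$ be addable to $\lambda$, and let $j\in J$ be adjacent to the color of $p$.
Then there is exactly one box of color $j$ that is either removable from $\lambda$ and smaller than $p$, or addable to $\lambda\cup\{p\}$ and larger than $p$. We call it the $j$-{\it neighbor} of $(\lambda,p)$.
Realizing a box together with two boxes covering it, we see that a box is covered by at most one box of each color. All statements here and in the next step have dual versions, obtained by reversing the order.

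Suppose that a box $p$ of color $k$ is covered by $y\neq z$. Choose $\lambda$ such that $p$ is removable and $y,z$ are addable. The $k$-neighbor of $(\lambda,y)$ is $p$.
If the $k$-neighbor $p'$ of $(\lambda\cup\{z\},y)$ were removable, it would be removable from $\lambda$ and hence equal to $p$, which is impossible as $p<z$.
So $p'$ is addable to $\lambda\cup\{y,z\}$ and $p'>y$. It is not addable to $\lambda\cup\{y\}$, because $(\lambda,y)$ has only one $k$-neighbor. So $p'$ covers both $y$ and $z$.
We say that $[p,p']=\{p,y,z,p'\}$ is a {\it diamond}.

No box is covered by three boxes $y,z,w$. Indeed, we could choose $\lambda$ with $w$ addable too. Then the top $p'$ of the diamond on $y,z$ is not larger than $w$.
So it differs from the top of the diamond on $y,w$, and $y$ is covered by two boxes of color $k$.

{\it Step 4.} A {\it double-tailed diamond} is an interval $[p,p']$ of the form
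$$p=p_n\lessdot\ldots\lessdot p_0\lessdot y,z\lessdot p'_0\lessdot\ldots\lessdot p'_n=p',\qquad n\geqslant0,$$
where $y\neq z$ and $p_r,p'_r$ have the same color for each $r$. We claim that every box covering $p$ lies in $[p,p']$. For $n=0$ this was proved in Step 3. If $n>0$ and $p$ is covered by $q\neq p_{n-1}$,
then the top of the diamond on $q,p_{n-1}$ covers $p_{n-1}$. By induction it lies in $[p,p']$. Hence so does $q$, which is absurd.

It follows that $p$ determines $p'$. Namely, $n=0$ exactly when $p$ is covered by two boxes, and then $p'$ is the top of the diamond. Otherwise $p$ determines $p_{n-1}$, and so $p'_{n-1}$ by induction.
Then $p'$ is the only box of its color covering $p'_{n-1}$. Dually, $p'$ determines $p$. Consider the equivalence relation generated by $p\sim p'$ for all double-tailed diamonds.
We have shown that its classes are chains, each consisting of boxes of one color.

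{\it Step 5.} Let $v$ be a class and $j$ be adjacent to its color. We claim that all boxes of color $j$ that cover or are covered by a box of $v$ are equivalent.

First, suppose that $q\lessdot p\lessdot q'$, with $p\in v$ and $q,q'$ of color $j$. Each of $q,q'$ is the $j$-neighbor of some pair $(\lambda,p)$. Such pairs are connected by steps from $(\lambda,p)$ to
$(\lambda\cup\{z\},p)$, where $z$ is addable to $\lambda$. The neighbor can change in such a step only if it is $q$ and $q\lessdot z$. Then $[q,q']$ is the diamond on $p,z$, and so $q\sim q'$.

It remains to compare the two ends of a double-tailed diamond $[p,p']$ with $p\in v$. If $p$ is covered by a box of color $j$, then by Step 4 this box is $y,z$ or $p_{n-1}$. It is equivalent to a box covered by $p'$.
Otherwise $p'$ covers no box of color $j$ either. Let $\lambda$ realize $[p,p']$. The $j$-neighbor $q$ of the first arrow is then removable from $\lambda$, and the $j$-neighbor $q'$ of the last arrow is addable to
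$\lambda\cup[p,p']$. The set $\{q\}\cup[p,p']\cup\{q'\}$ is added along a path, so it is convex. It is therefore the interval $[q,q']$, which is a double-tailed diamond. So $q\sim q'$.

{\it Step 6.} Let $\tilde\Gamma$ be the graph whose vertices are the classes, two classes being adjacent if there is a covering relation between their boxes. By Step 5, $\tilde\Gamma$ is a covering of $\Gamma_J$.
For a vertex $\lambda$ of $Y$, at most one box of a class $v$ is addable or removable. This is because $v$ is a chain and no box covers a box of the same color. Put $h^\lambda(v):=1$ if $v$ has an addable box,
$-1$ if it has a removable one, and $0$ otherwise. When a box $p\in v$ is added, the value at $v$ changes from $1$ to $-1$. The only other boxes that change their status are the neighbors of $(\lambda,p)$.
Each of them ceases to be removable or becomes addable. So the value at every vertex adjacent to $v$ increases by $1$, and the remaining values do not change.

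Put $h:=h^{\lambda_0}$, and send $\lambda$ to the function $u(v):=|v\cap(\lambda\setminus\lambda_0)|-|v\cap(\lambda_0\setminus\lambda)|$. Then $h^\lambda=h_u$. So $h$ is minuscule, and we get a map from the
1-skeleton of $Y$ to $\Po(h)$ that is bijective on the arrows at every vertex. It is surjective since $\Po(h)$ is connected, and injective since the classes are chains. This gives the covering $\Po(h)\to X$.
Every class contains a box, which is addable to some vertex. Finally, $Y$ has at most one source, by Step 2. So if $X$ has a source, the covering has degree one.
\end{proof}

\subsection{The ordering in rank two}
Let $i\neq j$. By Lemma \ref{Lem:open}, Proposition \ref{Prop:unfold} applies to $J=\{i,j\}$, and every $J$-component has a source. So a $J$-component is a product of oriented paths, which we call its {\it factors}.
If $i,j$ are not adjacent, each factor is a single arrow. If they are adjacent, each factor consists of two arrows, one of each color. We compare two arrows of the same color with a common tail by comparing their heads in $\Lambda$.

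\begin{Lem}\label{Lem:rank2}
\begin{enumerate}
\item Let $\gamma,\gamma',\gamma''$ be distinct arrows leaving $\lambda$, where $\gamma,\gamma'$ have color $i$. The two arrows that leave the head of $\gamma''$ and are opposite to $\gamma,\gamma'$ in
the squares with $\gamma''$ compare in the same way as $\gamma,\gamma'$.
\item Let $i,j$ be adjacent. Fix the positions in all but two factors of an $\{i,j\}$-component. The resulting $3\times3$ grid has one vertex with two leaving $i$-arrows and one vertex with two leaving $j$-arrows.
These two pairs of arrows order the two factors in the same way.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) If $\gamma''$ has color $i$, this is Lemma \ref{Lem:order}. Let it have color $j\neq i$ and head $\mu$, and let $\nu$ be the common child of the heads of $\gamma,\gamma'$. Consider $N=\Hom(F_iE_jF_i\Delta(\mu),\nabla(\nu))$.
There are two paths, according to whether the move parallel to $\gamma$ or to $\gamma'$ is made first. By (K2), $N\cong\Hom(E_jF_i^2\Delta(\mu),\nabla(\nu))$, compatibly with the dot $x_1$ on the functor applied first.
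By (N), $x_1$ is a nonzero nilpotent operator on $N$, so it has only one stable line. Hence the first and the second filtrations coincide. By Lemma \ref{Lem:paths}, the path with the smaller $\mu_1$ also has the smaller $\mu_2$, as required.

(2) Write the vertices of the grid as $ab$, with $a,b\in\{0,1,2\}$. There are two cases.

{\it Case 1: both factors start with the same color, say $i$.} Put $N_{\bf i}:=\Hom(F_{\bf i}\Delta(00),\nabla(22))$. Then $\dim N_{ijij}=2$, $\dim N_{iijj}=4$ and $N_{jiij}=0$. So $\psi_1$ kills $N_{ijij}$, and
$\psi_2\psi_1\psi_2$ acts on this space by a nonzero scalar. Therefore $\psi_2$ embeds $N_{ijij}$ into $N_{iijj}$, intertwining the dots. By (N), the common kernel of the dots on $N_{iijj}$ is a line.
So some dot is nonzero on $N_{ijij}$, and the first and the third filtrations of this space coincide. One path passes through $10$ and $21$, the other through $01$ and $12$. Hence $10<01$ if and only if $21<12$.

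{\it Case 2: the first factor has colors $(i,j)$ and the second has colors $(j,i)$.} We need to show that $11$ lies between $20$ and $02$. Consider the lines $Q_{\bf i}:=\Hom(F_{\bf i}\Delta(00),\nabla(11))$, ${\bf i}=ij,ji$.
The dots kill them, so at most one of the two crossings $Q_{ij}\to Q_{ji}$ and $Q_{ji}\to Q_{ij}$ is nonzero.

Put $N_{\bf i}:=\Hom(F_{\bf i}\Delta(00),\nabla(21))$. Then $\dim N_{ijj}=2$, $\dim N_{jij}=1$ and $N_{jji}=0$. So $\psi_1\psi_2\psi_1$ is a nonzero scalar on $N_{jij}$, and $\psi_1$ is nonzero both on $N_{jij}$ and on $N_{ijj}$.
The second filtration of $N_{ijj}\oplus N_{jij}$ is $\psi_1$-stable and has two factors. The factor at $20$ is a line of type $ijj$, and the factor at $11$ is $Q_{ij}\oplus Q_{ji}$.
If $20<11$, then the former is a subspace killed by $\psi_1$, and so $Q_{ij}\to Q_{ji}$ is nonzero. If $11<20$, then the latter is a subspace containing $N_{jij}$, and so $Q_{ji}\to Q_{ij}$ is nonzero.
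Thus exactly one crossing is nonzero, and $20<11$ if and only if it is $Q_{ij}\to Q_{ji}$. By symmetry, $02<11$ if and only if it is $Q_{ji}\to Q_{ij}$.
\end{proof}

\subsection{Proof of the main theorem}
Let us first show that $X$ has no open triples. Under either assumption of the theorem, the vertices of $X$ are $J$-bounded for all $J$ with $|J|\leqslant3$. So an open triple would produce the configuration of Lemma \ref{Lem:open}.
The locked paths $\kappa_1\to\mu_{12}\to\nu_2$ and $\kappa_1\to\mu_{13}\to\nu_3$ have colors $(i_2,i_3)$ and $(i_3,i_2)$. So they run along two factors of the $\{i_2,i_3\}$-component of $\kappa_1$.
In the notation of Case 2 above, $\nu_2=20$, $\nu_1=11$ and $\nu_3=02$. Hence $\nu_1$ lies strictly between $\nu_2$ and $\nu_3$. By symmetry, each of $\nu_1,\nu_2,\nu_3$ lies strictly between the other two, which is absurd.

Now apply Proposition \ref{Prop:unfold} with $J=I$. The function $h$ is nonzero on every connected component of $\tilde\Gamma$, for otherwise all $h_u$ would vanish there. Since $h$ is finitely supported,
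there are finitely many components $\Gamma_1,\ldots,\Gamma_\ell$, and $\Po(h)$ is the product of the graphs $\Po(h_r)$, $h_r:=h|_{\Gamma_r}$. This proves (2).

Let $\Sigma$ be a finite connected full subgraph of $\Gamma_r$. As $h$ is minuscule, $\langle h_u,\beta\rangle:=\sum_vh_u(v)\beta(v)$ lies in $\{0,\pm1\}$ for all $u\in\Po(h)$ and all real roots $\beta$ of $\Sigma$.
Some $h_u$ is nonzero on $\Sigma$, so $\Sigma$ is not $E_8$, which has no minuscule weights. Suppose that $\Sigma$ is an extended Dynkin diagram with the imaginary root $\delta$. Adding a multiple of $\delta$ to a real root gives a real root. Hence
\begin{equation}\label{eq:level}
\langle h_u,\delta\rangle=0\quad\text{for all }u\in\Po(h).
\end{equation}
If $v\notin\Sigma$ is adjacent to $\Sigma$, choose $u$ with $h_u(v)\neq0$. Passing from $u$ to $u+h_u(v)v$ changes the left hand side of (\ref{eq:level}). So there is no such $v$, and $\Sigma=\Gamma_r$.

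A finite connected graph that is not a Dynkin diagram has a full extended Dynkin subgraph. So $\Gamma_r$ is a Dynkin or an extended Dynkin diagram not containing $E_8$, or it is an infinite tree all of whose finite subtrees are Dynkin diagrams.
In the last case only finitely many vertices have valency different from $2$. The fibers of $\Gamma_r\to\Gamma$ are infinite, so $\Gamma_r$ is a line and $\Gamma$ is a cycle. If $\Gamma_r$ is a cycle, then so is $\Gamma$.
If $\Gamma_r$ is a finite tree, then $\Gamma_r=\Gamma$. This proves (1).

Finally, let $X$ have a source, and take it for $\lambda_0$. The covering is an isomorphism, and $h\geqslant0$. By (\ref{eq:level}), no $\Gamma_r$ is an extended Dynkin diagram. Each $h_r$ is the characteristic function of a single vertex,
for otherwise it would pair to at least $2$ with the root supported on a path in $\Gamma_r$. So either all $\Gamma_r$ equal the Dynkin diagram $\Gamma$ and the $h_r$ are minuscule fundamental weights, or all $\Gamma_r$ are lines and each $\Po(h_r)$ is the Young lattice.
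These are the cases (a) and (b). \qed

\begin{proof}[Proof of Corollary \ref{Cor:iff}]
The necessity is (1) of the theorem. In types $\tilde{D}_n,\tilde{E}_6,\tilde{E}_7$ the level is $\sum_r\langle h_r,\delta\rangle$, which is zero by (\ref{eq:level}). Conversely, each $\Gamma$ on the list carries a nonzero minuscule $h$.
For a Dynkin diagram take a minuscule fundamental weight. For an extended one take the difference of the characteristic functions of two vertices at which $\delta$ has coefficient $1$.
Let $\Cat$ be the sum of copies of the category of finite dimensional vector spaces, one for each $u\in\Po(h)$, and let $F_i,E_i$ move along the arrows. The dots act by zero. The crossings are the evident isomorphisms for distinct non-adjacent colors
and are zero otherwise. The functors $F_i^2$ and $F_iF_jF_i$ vanish for $j\neq i$, and $E_jF_i=F_iE_j=0$ for adjacent $i,j$. So all the relations hold. The category $\Cat$ is semisimple, hence highest weight.
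\end{proof}

\section{Structure of the crystal}\label{S_crystal}
\subsection{Main result}
Let $X$ be as in (3) of Theorem \ref{Thm:main}. By Proposition \ref{Prop:signature}, the simples labelled by $X$ form a subcrystal. It is given by the signature rule once we know the orders $\prec$ on the cubes.
A priori these orders are unrelated to each other.

\begin{Thm}\label{Thm:crystal}
The factors of $X=\Po(h_1)\times\ldots\times\Po(h_\ell)$ can be numbered so that the following holds.
\begin{itemize}
\item[(a)] If $\Gamma$ is a Dynkin diagram, then the crystal on $X$ is the tensor product of the minuscule crystals $\Po(h_1),\ldots,\Po(h_\ell)$.
\item[(b)] If $\g=\hat{\sl}_e$, then there are integers $g_1\leqslant\ldots\leqslant g_\ell$, signs $\eta_r=\pm1$ depending only on $g_r$, and charges $s_1,\ldots,s_\ell\in\Z$ with the following property.
To the box in row $a$ and column $b$ of the $r$-th partition assign the content $\cont=s_r+b-a$. Its color is $\cont$ modulo $e$, and the crystal is given by the signature rule, with the addable and removable boxes of each color
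ordered lexicographically by $(g_r,\eta_r\cont,r)$.
\end{itemize}
\end{Thm}

If all $g_r$ are equal, the rule in (b) is that of the Cherednik category $\OCat$ with $\kappa=-\eta_1/e$ and the multicharge $(s_1,\ldots,s_\ell)$, see \cite[4.2, Theorem 5.1]{L1}.
In general we get a tensor product of such crystals, one for each value of $g_r$.

\subsection{Proof of Theorem \ref{Thm:crystal}}
Recall that all $\Gamma_r$ are trees. Consider {\it marked vertices} $(u,v,v')$, where $u\in\Po(h)=X$ and $v\neq v'$ are vertices of $\tilde\Gamma$ of the same color with $h_u(v)=h_u(v')=1$.
Call $(u,v,v')$ {\it positive} if $u+v<u+v'$. By Lemma \ref{Lem:rank2}, positivity is preserved by the following two moves.
\begin{itemize}
\item[(M1)] Replace $u$ with $u+h_u(t)t$, where $t$ is neither equal nor adjacent to $v$ or $v'$.
\item[(M2)] Let $w,w'$ be the neighbors of $v,v'$ of a given color. Add $v$ to $u$ if $h_u(w)=0$, and subtract $w$ if $h_u(w)=-1$. Do the same for $v',w'$. Then replace $v,v'$ with $w,w'$.
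\end{itemize}
The move (M2) is undone by the move (M2) in the opposite direction. We are going to show that positivity does not depend on $u$. The part of $u$ on a component that contains neither $v$ nor $v'$ can be changed at will by (M1).

{\it Step 1.} Let $v\in\Gamma_r$ and $v'\in\Gamma_{r'}$ with $r\neq r'$. The two moves make sense for pairs $(u_r,v)$, where $u_r\in\Po(h_r)$ and the value at $v$ is $1$. They connect all such pairs. Indeed, if $u_r\neq0$, there is a vertex $t$ with value $-1$.
We can subtract it using (M1) if it is not adjacent to $v$, and using (M2) if it is. For $u_r=0$ there is only one choice of $v$.

Now connect $(u_r,v)$ to another pair $(u'_r,v)$, and perform each move (M2) on $\Gamma_{r'}$ at the same time. The marked vertex traces a closed walk in the tree $\Gamma_r$, and $v'$ traces its image under the color preserving isomorphism
$\Gamma_r\cong\Gamma_{r'}$ that sends $v$ to $v'$. A closed walk in a tree cancels out, so the part of $u$ on $\Gamma_{r'}$ returns to its initial value. Hence positivity does not depend on $u_r$. Similarly, it does not depend on $u_{r'}$.

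{\it Step 2.} Let $v,v'$ lie in the same component. Then this component is the line $\Z$, and we may assume that $v'-v\geqslant e\geqslant3$. Encode a partition by its Maya sequence $m:\Z\to\{0,1\}$, so that $h_u(c)=m(c-1)-m(c)$.
The sequences that occur are the finite permutations of one sequence. There are entries $1,0$ in the places $v-1,v$ and in the places $v'-1,v'$. Delete these four entries. We get a sequence with two cuts, separated by at least one entry.
The move (M2) keeps this sequence and shifts both cuts by one place. The move (M1) transposes any two consecutive entries not separated by a cut. Since the cuts can be moved out of the way and then moved back, we can transpose any two consecutive entries.
So positivity again does not depend on $u$.

{\it Step 3.} Write $v\prec v'$ if the marked vertices $(u,v,v')$ are positive. Any three vertices of the same color have value $1$ for a suitable $u$. So $\prec$ is a linear order on the vertices of each color, and it induces the orders on all cubes.
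By (M2), $v\prec v'$ is equivalent to $w\prec w'$. If $\Gamma$ is a Dynkin diagram, this means that $\prec$ comes from a single ordering of the components $\Gamma_r$. The signature rule then becomes the tensor product rule, which proves (a).

{\it Step 4.} Let $\g=\hat{\sl}_e$. Write the vertices of $\tilde\Gamma$ as $(r,c)$, where $c\in\Z$ and the color is $c$ modulo $e$. The order $\prec$ is invariant under $(r,c)\mapsto(r,c+1)$. So it is determined by its restriction to the vertices of color $0$.
The shift $\sigma:(r,c)\mapsto(r,c+e)$ is an automorphism of this ordered set, with one orbit for each $r$. Let $\eta_r=\pm1$ be such that $\sigma^{\eta_r}$ moves the points of the $r$-th orbit up, and let $H_r$ be the convex hull of this orbit.

If $H_r$ meets the $r'$-th orbit, then every interval $[p,\sigma^{\eta_r}p)$, with $p$ in the $r$-th orbit, contains exactly one point of the $r'$-th orbit. In this case $H_r=H_{r'}$ and $\eta_r=\eta_{r'}$. So any two hulls are equal or disjoint.
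Let $g_r$ be the position of $H_r$ among the hulls. In each hull choose one interval as above. The chosen intervals contain one point of every orbit. Renumber the components in the order of these points, and shift the coordinate on each line by a multiple of $e$
so that these points become $(r,0)$. Then $\prec$ is the lexicographic order by $(g_r,\eta_rc,r)$ on the vertices of color $0$, and hence on the vertices of every color. Taking for $s_r$ the coordinate of the vertex at which $h_r=1$, we get (b). \qed

\subsection{Application to cyclotomic quiver Hecke algebras}
Let $\omega$ be a dominant weight that is nonzero on some simple coroot. The irreducible module with highest weight $\omega$ is categorified by the cyclotomic quiver Hecke algebras $R^\omega_\beta$, \cite{KK},\cite{W}.
In affine type $A$ these algebras have highest weight covers carrying the categorical action, namely the Cherednik categories $\OCat$. In any such cover $\omega$ is a maximal weight. The next corollary shows how rarely this can happen.

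\begin{Cor}
Let $\Gamma$ be any finite connected graph without loops or multiple edges. A highest weight $\g$-categorification over $\mathbb{C}$ with $\Cat_\omega\neq0$ and $\Cat_{\omega+\alpha_i}=0$ for all $i$ exists if and only if
$\g=\hat{\sl}_e$, or $\Gamma$ is a Dynkin diagram and $\omega$ is a sum of minuscule fundamental weights. The condition is necessary over every field.
\end{Cor}
\begin{proof}
A label of weight $\omega$ is a source and has a child, so the necessity follows from (3) of Theorem \ref{Thm:main}. For the converse, in finite type take Webster's categorification of the tensor product of the minuscule modules,
\cite{W},\cite{LW}. In affine type $A$ take the Cherednik category $\OCat$, \cite{Shan},\cite[4.2]{L1}.
\end{proof}

\end{document}
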